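\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CAT}{{\rm CAT}}
\newcommand{\Area}{{\rm Area}}

\begin{document}

\title{A short proof of the $\rm CAT(0)$ criterion\\ for polyhedral K\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Panov's theorem that the unit sphere of a regular spherical polyhedral K\"ahler cone is $\CAT(1)$ whenever its quotient by the circle action is $\CAT(4)$. The original proof rests on the comparison theory of curves of bounded curvature in singular spaces. We replace this theory by the convexity of the distance to a complex line. The argument applies to Sasakian $3$-spheres as well. We also derive the resulting locally $\CAT(0)$ orbifold metrics on $\mathbb CP^2$.
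\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the curvature criterion at the centre of Panov's paper \cite{P2}. The example to keep in mind is the flat $\mathbb C^2$. Unit complex numbers act freely on its unit sphere, and the quotient is the round $2$-sphere of curvature $4$. More examples arise by pulling back the flat metric under a map $(f,g):\mathbb C^2\to\mathbb C^2$, with $f$ and $g$ coprime homogeneous polynomials of equal degree. The metric then becomes singular along several lines, and the quotient sphere acquires conical points.

In general, a {\it polyhedral K\"ahler} ($PK$) manifold \cite{P1} is glued from Euclidean simplices and carries, off its singular locus, a parallel orthogonal complex structure $J$ for which the singular faces of codimension $2$ are complex. In real dimension $4$ each tangent cone $C_K^4$ is the Euclidean cone over a topological $3$-sphere $S_K^3$, and the field $J(r\frac{\partial}{\partial r})$ generates a flow of isometries. The cone is {\it regular spherical} if this flow is a free action of $S^1$ on $S_K^3$.

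\subsection{The criterion and its proofs}

Our aim is to reprove the following statement, Theorem 1.1 of \cite{P2}.

\begin{theorem}\label{main}
Let $C_K^4$ be a regular spherical $PK$ cone such that $S_K^3/S^1$ is $\CAT(4)$. Then $S_K^3$ is $\CAT(1)$, and so $C_K^4$ is $\CAT(0)$.
\end{theorem}

Cones that cover the flat $\mathbb C^2$ with a complex reflection group as deck group were treated earlier by Charney and Davis (\cite{CD}, Theorem 9.1). For the general case the only proof we know of is the one in \cite{P2}, which has three steps. First, the projection of a geodesic to $S_K^3/S^1$ is shown to have constant curvature, the same before and after a conical point. Second, the projection of a closed geodesic is shown to have a self-intersection. Third, the length of each of the two resulting loops is estimated by the comparison theorem of Alexander and Bishop \cite{AB2}. That theorem requires a notion of curvature for non-smooth curves, which has to be checked at conical points, and it relies on Reshetnyak's majorization theorem. For a related result on infinitely branched covers, Panov and Petrunin \cite{PP1} also use curves of bounded curvature, through a spherical version of the Pestov--Ionin theorem.

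We keep the second step and dispense with the other two. The observation is that the length estimate becomes easy if one goes up to the cone instead of down to the quotient. The cone over an orbit is a complex line $L$. A geodesic shorter than $\pi$ with both ends on the orbit gives a straight segment in $C_K^4$ with both ends on $L$. The distance to $L$ is convex along this segment, so the segment lies in $L$. Globally, the $\CAT(4)$ condition is needed only for the uniqueness of shortest paths of length less than $\frac\pi2$.

The idea of the second step, to compare the formulas of Stokes and Gauss--Bonnet, is Panov's. By choosing the appropriate side of the curve we reduce it to one inequality. Our convexity lemma is an instance of the standard reasoning behind the Cartan--Hadamard theorem (\cite{AB1}; \cite{BH}, Chapter II.4). Convex functions of a different kind, vanishing at both ends of a geodesic, were recently used in \cite{PP2} to exclude geodesic loops in braid spaces.

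The proof occupies Sections \ref{background}--\ref{closed}. Besides textbook facts it uses only the local form of a $PK$ metric. The smooth analogue, Theorem \ref{smooth}, follows in the same way.

\subsection{Application to orbifolds}

The chief application of the criterion in \cite{P2} is the next theorem. It concerns three line arrangements that are described in Section \ref{arrangements}.

\begin{theorem}\label{orbi}
Assign integers $d_i>1$ to the lines of $A_1(6)$, $A_1(7)$ or $A_3^0(3)$ so that $\frac1{d_i}+\frac1{d_j}+\frac1{d_k}>1$ at each triple point. Then $\mathbb CP^2$ has a $PK$ metric that is locally $\CAT(0)$ for the orbifold structure with these multiplicities.
\end{theorem}

We include its derivation, which follows \cite{P2} and starts from the same metrics of \cite{P1}, so that this result too becomes independent of \cite{AB2}. The theorems of \cite{P2} on covers of high degree are not discussed here.

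\section{Background on $\CAT(\kappa)$ spaces and a convexity lemma}\label{background}

A {\it geodesic} is a locally shortest path of constant speed. We use the following facts from \cite{BH}.

In a $\CAT(4)$ space two points at distance less than $\frac\pi2$ are joined by a unique shortest path (II.1.4). In a $\CAT(0)$ space the midpoints $m$, $m'$ of segments $[xy]$, $[x'y']$ satisfy (II.2.2)
\begin{equation}\label{mid}
2d(m,m')\le d(x,x')+d(y,y').
\end{equation}

\begin{theorem}\label{systole}
{\bf (\cite{BH}, II.4.16.)} A compact locally $\CAT(1)$ length space with no closed geodesic shorter than $2\pi$ is $\CAT(1)$.
\end{theorem}

{\bf Cones.} The Euclidean cone $C$ over a compact geodesic space $M$ has the metric
\begin{equation}\label{cone}
d\bigl((r,x),(r',y)\bigr)^2=r^2+r'^2-2rr'\cos\min\{d(x,y),\pi\}.
\end{equation}
By Berestovskii's theorem (II.3.14), $C$ is $\CAT(0)$ exactly when $M$ is $\CAT(1)$. Likewise $C$ is locally $\CAT(0)$ off the apex exactly when $M$ is locally $\CAT(1)$.

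The cone over a geodesic $\sigma$ of length less than $\pi$ is an immersed flat convex sector. A straight segment joining its two open boundary rays is a geodesic of $C$ that misses the apex. We call it a {\it chord} of $\sigma$. If $r,r'>0$ and $0<d(x,y)<\pi$, then every shortest path from $(r,x)$ to $(r',y)$ is a chord of a shortest path from $x$ to $y$ (I.5.10).

\medskip

{\bf Distance to a subset.} Let $Y$ be a closed subset of a proper geodesic space $X$. Call an open ball $B\subset X$ {\it good} if $B$ is $\CAT(0)$ and $B\cap Y$ is convex or empty.

\begin{lemma}\label{convex}
Let $\tau$ be a geodesic in $X$. Suppose that each point $\tau(s)$ is joined to $Y$ by a unique shortest path, and that this path is covered by good balls. Then $f(s)=d(\tau(s),Y)$ is convex.
\end{lemma}

{\bf Proof.} Let $\eta_s:[0,1]\to X$ be the shortest path from $\tau(s)$ to $Y$, run at constant speed. By uniqueness and the Arzel\`a--Ascoli theorem, it depends continuously on $s$. Fix $s_0$ and choose $0=t_0<\dots<t_N=1$ so that each $\eta_{s_0}[t_{j-1},t_j]$ lies in a good ball. For $a$ and $b$ close to $s_0$ let $m_j$ be the midpoint of $\eta_a(t_j)$ and $\eta_b(t_j)$. Then $m_0=\tau(\frac{a+b}2)$ and $m_N\in Y$. Applying (\ref{mid}) in each ball we get
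$$
2f\Bigl(\frac{a+b}2\Bigr)\le \sum_j 2d(m_{j-1},m_j)\le f(a)+f(b).
$$
So the continuous function $f$ is locally midpoint convex, hence convex.

\hfill $\square$

\section{Proof of the criterion}

Write $C=C_K^4$, $M=S_K^3$, and let $p:M\to\Sigma=M/S^1$ be the projection. We assume that $\Sigma$ is $\CAT(4)$. A geodesic of $M$ is {\it vertical} if it lies in a fiber of $p$. After describing the metric locally we prove two statements about non-vertical geodesics: they need length at least $\pi$ to return to a fiber, and the closed ones visit some fiber twice.

\subsection{The local model}

Away from the apex, $C$ is locally the product of $\mathbb C$ with a $2$-cone $C_\theta$ of some angle $\theta$ (\cite{P1}, Section 3.1). Centre such a chart at a point of $M$, so that the cone over its fiber is $\mathbb C\times\{0\}$; at a smooth point $\theta=2\pi$. Take polar coordinates $(r\cos\rho,\psi)$ on $\mathbb C$ and $(r\sin\rho,\varphi)$ on $C_\theta$, where $\varphi\in\mathbb R/\theta\mathbb Z$. The action on $M$ is generated by the unit field $\partial_\varphi+\partial_\psi$. Setting $\chi=\varphi-\psi$, the dual $1$-form and the metric of $M$ are
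\begin{equation}\label{model}
\omega=\sin^2\!\rho\,d\varphi+\cos^2\!\rho\,d\psi,\qquad
g=\omega^2+\bigl(d\rho^2+\tfrac14\sin^2 2\rho\,d\chi^2\bigr).
\end{equation}

The expression in brackets is the metric of $\Sigma$. It has curvature $4$ and conical angle $\theta$ at $\rho=0$. As $\Sigma$ is $\CAT(4)$, we have $\theta\ge2\pi$. Hence $C$ is locally $\CAT(0)$ off the apex and $M$ is locally $\CAT(1)$.

In the coordinates $(\rho e^{2\pi i\varphi/\theta},\psi)$ both $\omega$ and the action are smooth, even at $\rho=0$. So $\omega$ is a connection on a smooth principal $\mathbb R/\ell\mathbb Z$-bundle, where $\ell$ is the length of the fibers. By (\ref{model}), its curvature $d\omega$ is twice the area form of $\Sigma$, which we orient accordingly. Since $M$ is a $3$-sphere, $\Sigma$ is a $2$-sphere and the Euler number is $\pm1$. Therefore
\begin{equation}\label{fiber}
\ell=2\Area(\Sigma)\ge2\pi,
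\end{equation}
where the inequality is the Gauss--Bonnet formula with all $\theta\ge 2\pi$.

\begin{lemma}\label{turn}
The projection $c$ of a non-vertical geodesic $\gamma$ is a piecewise regular curve. It has corners only at conical points, and there both of its angles are at least $\pi$. Elsewhere its signed geodesic curvature $k$ satisfies
$$k\,ds=-2\,\omega(\gamma')\,dt.$$
\end{lemma}

{\bf Proof.} Centre a chart at a point of $\gamma$. A short chord through this point is a geodesic of $\mathbb C\times C_\theta$, so its second component is a geodesic through the apex of $C_\theta$. Either this component is constant and $\gamma$ locally follows the fiber, or it consists of two radial segments making angles at least $\pi$ on both sides. Each alternative holds on an open set of times, so the second holds always. Since $\chi=\varphi-\psi$ and $\psi$ is continuous, $c$ makes the same angles as these two segments.

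Off the singular fibers, $\gamma$ is locally a great circle $ue^{it}+ve^{-it}$ in $\mathbb C^2$. The identity $|\gamma|=1$ forces $u$ and $v$ to be Hermitian orthogonal. So in suitable unitary coordinates $\psi=t$, $\varphi=-t$ and $\rho$ is constant. By (\ref{model}), $\omega(\gamma')=\cos2\rho$, while $c$ runs clockwise along a circle of radius $\rho$, with speed $\sin2\rho$ and curvature $k=-2\cot2\rho$.

\hfill $\square$

\subsection{Returning to a fiber takes length $\pi$}

\begin{proposition}\label{return}
A geodesic $\sigma$ of length less than $\pi$ with both ends on a fiber $F$ lies in $F$.
\end{proposition}

{\bf Proof.} Let $L\subset C$ be the cone over $F$. In a chart centred on $F$ it is $\mathbb C\times\{0\}$, so every point other than the apex lies in a ball that is good for $L$.

Let $x\in M$ satisfy $0<\delta=d(x,F)<\frac\pi2$. By (\ref{model}), projection does not increase the length of a path, and preserves it exactly when the path is horizontal. So the shortest paths from $x$ to $F$ are the horizontal lifts, starting at $x$, of the shortest paths from $p(x)$ to $p(F)$. There is just one, because $\Sigma$ is $\CAT(4)$. Let $y\in F$ be its end. By (\ref{cone}), the only point of $L$ nearest to $(r,x)$, $r>0$, is $(r\cos\delta,y)$. Hence $(r,x)$ is joined to $L$ by a unique shortest path, and this path misses the apex. The same is trivially true if $x\in F$.

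Every point of $\sigma$ is at distance less than $\frac\pi2$ from $F$. So by Lemma \ref{convex} the distance to $L$ is convex along a chord of $\sigma$. It is non-negative and vanishes at both ends, hence it vanishes identically.

\hfill $\square$

\subsection{Closed geodesics and proof of Theorem \ref{main}}\label{closed}

The next statement corresponds to Proposition 3.7 and Remark 3.8 of \cite{P2}.

\begin{proposition}\label{twice}
A non-vertical closed geodesic $\gamma:S^1\to M$ visits some fiber at two different times.
\end{proposition}

{\bf Proof.} Otherwise $c=p\circ\gamma$ is a simple closed curve. Let $D$ be the disk on its left. The curve $\gamma$ differs from the boundary of a section over $D$ by a map $S^1\to\mathbb R/\ell\mathbb Z$, of some degree $n$. By the Stokes formula
$$\int_\gamma\omega=2\Area(D)+n\ell.$$
Reversing $\gamma$ replaces $D$ by the complementary disk, and so by (\ref{fiber}) it replaces $n$ by $-n-1$. We may therefore assume that $n\ge0$.

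Apply the Gauss--Bonnet formula to $D$. Interior conical points contribute non-positive terms, and by Lemma \ref{turn} so do the corners of $c$. This gives the contradiction
$$
2\pi\le4\Area(D)+\int_c k\,ds=4\Area(D)-2\int_\gamma\omega=-2n\ell\le0.
$$

\hfill $\square$

{\bf Proof of Theorem \ref{main}.} A vertical closed geodesic has length at least $2\pi$ by (\ref{fiber}). By Proposition \ref{twice}, any other closed geodesic splits into two arcs whose ends lie on one fiber. Neither arc is vertical (Lemma \ref{turn}), so each has length at least $\pi$ by Proposition \ref{return}. By Theorem \ref{systole}, $M$ is $\CAT(1)$, and hence $C$ is $\CAT(0)$.

\hfill $\square$

\subsection{The Sasakian case}

A smooth metric on a $3$-manifold is {\it regular Sasakian} if it has a unit Killing field that generates a free circle action, and the differential of the dual form $\omega$ is twice the area form of the quotient. The following is Theorem 3.10 of \cite{P2}.

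\begin{theorem}\label{smooth}
A regular Sasakian metric on $S^3$ with $\CAT(4)$ quotient is $\CAT(1)$.
\end{theorem}

{\bf Proof.} Only the local facts need checking. Let $K\le4$ be the curvature of the quotient. A plane whose normal makes angle $\alpha$ with the fiber has sectional curvature $\sin^2\alpha+(K-3)\cos^2\alpha\le1$ (see \cite{BG}, Chapter 7). The fibers are geodesics, so the cones over them are locally convex off the apex.

The energy of a path $\gamma$ with projection $c$ is $\frac12\int(|c'|^2+a^2)\,dt$, where $a=\omega(\gamma')$. Its Euler--Lagrange equations are $a'=0$ and $\nabla_{c'}c'=-2aJc'$, with $J$ the rotation by $\frac\pi2$ on the quotient. This gives Lemma \ref{turn}. The rest of the proof is unchanged, since both uses of Gauss--Bonnet need only $K\le4$.

\hfill $\square$

\section{Orbifold metrics on $\mathbb CP^2$}

\subsection{Surfaces glued from large triangles}

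To verify the $\CAT(4)$ condition we use a version of Gromov's flag criterion (\cite{Gr}, Section 4.2), proved by his method of disjoint stars. A triangulation is {\it flag} if any set of pairwise adjacent vertices spans a simplex.

\begin{lemma}\label{flag}
Let a closed surface have a flag triangulation by convex spherical triangles of curvature $1$ with all sides at least $\frac\pi2$. Then it is $\CAT(1)$.
\end{lemma}

{\bf Proof.} By the cosine law all angles are at least $\frac\pi2$, and by the flag condition all valences are at least $4$. So the surface is locally $\CAT(1)$.

Fix a vertex $v$. Place each triangle containing $v$ in the unit sphere of $\mathbb R^3$, and let $u$ be the linear function equal to $1$ at $v$ and to $0$ at the other two vertices. This defines a continuous function, positive on the open star of $v$ and zero on its boundary. Since the angles are at least $\frac\pi2$, its inward normal derivatives along the sides containing $v$ are non-negative. Since the sides are at least $\frac\pi2$, so are all its directional derivatives at $v$.

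Thus along a unit speed geodesic in the open star we have $u''+u=0$, apart from non-negative jumps of $u'$. If the geodesic has length $l$ and both ends on the boundary of the star, integration by parts gives
$$
0\le\int_0^l(u''+u)\sin\frac{\pi t}{l}\,dt=\Bigl(1-\frac{\pi^2}{l^2}\Bigr)\int_0^l u\sin\frac{\pi t}{l}\,dt,
$$
so $l\ge\pi$. A closed geodesic shorter than $2\pi$ therefore cannot meet two disjoint open stars. The vertices whose open stars it meets are then pairwise adjacent, and span a simplex containing the geodesic. This is impossible, so Theorem \ref{systole} applies.

\hfill $\square$

\subsection{Proof of Theorem \ref{orbi}}\label{arrangements}

Each of the following arrangements is the singular locus of a $PK$ metric on $\mathbb CP^2$ with the indicated conical angles (\cite{P1}, Theorem 1.12, Corollary 7.8, and Example 3 in Section 2.2).

1) $A_1(6)$: the six lines joining four points in general position, with angles $\pi$.

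2) $A_1(7)$: the lines $x=\pm z$, $y=\pm z$ with angles $\pi$, and the lines $x=\pm y$, $z=0$ with angles $\frac{4\pi}3$.

3) $A_3^0(3)$: the nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$, with angles $\frac{4\pi}3$.

All multiple points are double or triple. At a double point the tangent cone is a product of two $2$-cones. At a triple point it is regular spherical, and is biholomorphic to $\mathbb C^2$ in such a way that the circle acts by scalars and the singular locus consists of three lines (\cite{P1}, Theorems 1.7 and 1.8; see also \cite{PP1}, Section 3).

The orbifold chart at a triple point with multiplicities $(2,2,s)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ is the quotient map $q:\mathbb C^2\to\mathbb C^2/G\cong\mathbb C^2$. Here $G$ is respectively the group $G(2s,2,2)$, $G_7$, $G_{11}$ or $G_{19}$ of \cite{ST}. The two components of $q$ are homogeneous of equal degree, and the induced map of $\mathbb CP^1$ is the Galois cover with the three given branching orders.

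\medskip

{\bf Proof of Theorem \ref{orbi}.} Pull back the above metric to the orbifold charts. Away from triple points we get products of $2$-cones with angles at least $2\pi$, and these are $\CAT(0)$.

At a triple point the circle action lifts under $q$ to multiplication by scalars, so the pulled back cone is regular spherical. By Theorem \ref{main} it suffices to show that its quotient sphere $\widetilde\Sigma$ is $\CAT(4)$. This sphere covers the quotient sphere $\Sigma$ of the original cone. A sphere of curvature $4$ with three conical angles less than $2\pi$ is determined by these angles \cite{LT}. So $\Sigma$ is the double of a triangle with angles
$$
\Bigl(\frac\pi2,\frac\pi2,\frac\pi2\Bigr),\qquad
\Bigl(\frac\pi2,\frac\pi2,\frac{2\pi}3\Bigr),\qquad
\Bigl(\frac{2\pi}3,\frac{2\pi}3,\frac{2\pi}3\Bigr)
$$
in the three respective cases.\footnote{Each triple point of $A_1(7)$ lies on exactly one line of angle $\frac{4\pi}3$. The conical angles $(\frac{4\pi}3,\frac{4\pi}3,\pi)$ listed in the arXiv version of \cite{P2} should read $(\pi,\pi,\frac{4\pi}3)$.} After rescaling to curvature $1$, every side equals $\frac\pi2$, $\frac{2\pi}3$ or $\arccos(-\frac13)$, and so is at least $\frac\pi2$.

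The two triangles lift to the Coxeter triangulation of $\widetilde\Sigma$. It is the suspension of a $2s$-gon, $s\ge2$, or the barycentric subdivision of the boundary of a tetrahedron, cube or dodecahedron. All of these are flag. By Lemma \ref{flag} the rescaled surface is $\CAT(1)$, that is, $\widetilde\Sigma$ is $\CAT(4)$.

\hfill $\square$

\end{document}
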